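\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\text{ odd}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{Secondary terms in transition mean values of real characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find two secondary terms in the formula of Conrey, Farmer and Soundararajan for $\sum_m\sum_n\js mn$. They give the order of its error term up to a power of a logarithm. What remains is governed by the zeros of $\zeta(s)$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

For $X,Y>0$ put
\[
S(X,Y)=\sum_{\substack{m\le X\\ m\odd}}\ \sum_{\substack{n\le Y\\ n\odd}}\js mn,
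\qquad N=\max(X,Y).
\]
Conrey, Farmer and Soundararajan \cite[Theorem 1]{CFS} proved that for all large $X$ and $Y$,
\begin{equation}\label{cfs}
S(X,Y)=\frac2{\pi^2}C\Big(\frac YX\Big)X^{3/2}+O\big((XY^{7/16}+YX^{7/16})\log XY\big),
\end{equation}
where
\[
C(\alpha)=\alpha+\alpha^{3/2}\,\frac2\pi\sum_{k=1}^\infty\frac1{k^2}\int_0^{1/\alpha}\sqrt y\,\sin\Big(\frac{\pi k^2}{2y}\Big)\,dy .
\]
\v Cech \cite[Theorem 1.2]{C} lowered the error term to $O(XY^{1/4+\eps}+YX^{1/4+\eps})$, which is the best previous result we know. For a smoothly weighted sum he obtained $O(XY^\eps+YX^\eps)$. Here we evaluate the error term in \eqref{cfs}.

One source of error is easy to see. The terms in which $n$ is a square $j^2$ contribute about $\frac X2\sum\varphi(j)/j$, and the main term records only the average growth of this sum. So it misses $\frac X2E(\sqrt Y)$, where
\[
E(x)=\sum_{\substack{j\le x\\ j\odd}}\frac{\varphi(j)}j-\frac4{\pi^2}x .
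\]
The terms in which $m$ is a square behave in the same way. We therefore define $R(X,Y)$ by
\begin{equation}\label{defR}
S(X,Y)=\frac2{\pi^2}C\Big(\frac YX\Big)X^{3/2}+\frac X2E(\sqrt Y)+\frac Y2E(\sqrt X)+R(X,Y).
\end{equation}
Our first result is that nothing else contributes at the order $N$.

\begin{theorem}\label{t1}
There is a constant $c>0$ such that, uniformly for all $X$ and $Y$ with $N$ large,
\[
R(X,Y)\ll N\exp\big(-c(\log N)^{3/5}(\log\log N)^{-1/5}\big).
\]
\end{theorem}

Thus the error in \eqref{cfs} reduces to the classical error term for Euler's function, and we obtain the following.

\begin{corollary}
For $X,Y\ge16$ the error term in \eqref{cfs} is
\[
\ll X(\log Y)^{2/3}(\log\log Y)^{1/3}+Y(\log X)^{2/3}(\log\log X)^{1/3}.
\]
For $X=Y$ it is $\Omega_\pm\big(X\sqrt{\log\log X}\big)$.
\end{corollary}

So the exponents $\frac7{16}$ and $\frac14$ may be replaced by $0$ at the cost of logarithms, while the bound $O(X+Y)$ is false. The secondary terms are visible even in small cases. We have $S(24,24)=21$ and $S(26,26)=41$. The main term alone gives about $28.4$ and $32.0$, and the three terms in \eqref{defR} give about $20.7$ and $42.4$.

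Our second result shows that the size of $R$ is determined by the zeros of $\zeta(s)$.

\begin{theorem}\label{t2}
Let $0<\theta<1$, and consider the following statements, the last two for every $\eps>0$ and all $N\ge1$.
\begin{enumerate}
\item[(i)] $\zeta(s)\ne0$ for $\re s>\theta$.
\item[(ii)] $\frac1N\int_N^{2N}R(\xi t,\eta t)^2\,dt\ll_\eps N^{1+\theta+\eps}$, uniformly for $\xi,\eta>0$ with $\max(\xi,\eta)=1$.
\item[(iii)] $R(X,Y)\ll_\eps N^{(1+\theta)/2+\eps}$.
\end{enumerate}
Then \textup{(i)} and \textup{(ii)} are equivalent. If $\theta\ge\frac34$, all three are equivalent. If $\theta<\frac34$, then \textup{(i)} implies
\[
R(X,Y)\ll_\eps N^{(1+8\theta)/(2+8\theta)+\eps}.
\]
\end{theorem}

In particular, the Riemann Hypothesis holds if and only if $R\ll N^{3/4+\eps}$ in mean square, and no smaller exponent is possible. The recent preprint \cite{O} gives (i) with $\theta=\frac78$. Granting it, we have $R(X,Y)\ll N^{15/16+\eps}$. None of our proofs depends on that preprint.

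On the Riemann Hypothesis our pointwise bound is $N^{5/6+\eps}$, which falls short of the expected $N^{3/4+\eps}$. Heuristically the gap is a familiar one. The lowest frequencies in the Poisson summation of \cite{CFS} count squarefree integers with weights of size $\sqrt N$. The exponent $\frac34$ thus corresponds to the conjectured error $O(x^{1/4+\eps})$ in the count of squarefree integers up to $x$, which is open even on the Riemann Hypothesis.

Section 2 introduces a completed version of $S(X,Y)$ and states our main estimate for it. That estimate is proved in Sections 3 and 4. We deduce Theorem 1 in Section 5, Theorem 2 in Section 6, and the Corollary in Section 7.

\section{Motivation: completing the Jacobi symbol}

For odd $n\ge1$ and any integer $m$ let
\[
a(m,n)=\sum_{d^2\mid m,\ d^2\mid n}d\js{m/d^2}{n/d^2},
\]
and let $T(X,Y)$ be the sum of $a(m,n)$ over odd positive $m\le X$ and $n\le Y$. By M\"obius inversion,
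\begin{equation}\label{mob}
S(X,Y)=\sum_{d\odd}\mu(d)\,d\;T(X/d^2,Y/d^2).
\end{equation}
Writing $\zeta_2(s)=(1-2^{-s})\zeta(s)$, we have
\[
Z(s,w):=\sum_{m,n\odd}\frac{a(m,n)}{m^sn^w}=\zeta_2(2s+2w-1)\sum_{m,n\odd}\js mn\frac1{m^sn^w}.
\]
The function $(s-1)(w-1)(s+w-\frac32)Z(s,w)$ is entire and has polynomial growth in vertical strips. The residues of $Z$ at $s=1$ and $w=1$ are $\frac12\zeta_2(2w)$ and $\frac12\zeta_2(2s)$. See \cite[Lemma 2]{B} and \cite[Theorem 3.1]{C}. We use these facts only to prove that (ii) implies (i).

\v Cech derived the main term of \eqref{cfs} from the three polar lines of $Z$. The secondary terms in \eqref{defR} are the parts of the first two residues that he places in the error term. He bounds the remaining integral by $(XY)^{1/2+\eps}$, using Blomer's mean square estimate for $Z$. For $X\asymp Y$ this is larger than the secondary terms, so a different argument is needed to detect them.

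We work along rays. Fix $\xi,\eta>0$ with $\max(\xi,\eta)=1$. All implied constants are independent of $\xi$ and $\eta$, and $\eps$ may change from line to line. Let $q(x)$ be the number of odd squares up to $x$, and let $\Var$ denote total variation.

\begin{proposition}
There is a number $M=M(\xi,\eta)\ll1$ such that
\[
r(t):=T(\xi t,\eta t)-\frac{\xi t}2q(\eta t)-\frac{\eta t}2q(\xi t)-Mt^{3/2}
\]
satisfies, for $P\ge1$,
\begin{align}
\int_P^{2P}|r(t)|^2\,dt&\ll P^{2+\eps},\label{ms}\\
\Var(r;[P-1,P])&\ll P^{1/2+\eps}.\label{var}
\end{align}
\end{proposition}

Note that $r(t)=-Mt^{3/2}$ for $t<1$. By \eqref{ms}, $r(t)$ is typically at most $t^{1/2+\eps}$. Given this, \eqref{mob} resembles the sieve for squarefree numbers. We treat small and large $d$ separately, using $1/\zeta$ for large $d$, as Montgomery and Vaughan \cite{MV} did in that problem. Secondary terms of order $N$ also occur in the related problem of averaging class numbers; see \cite{Sh} and \cite{CI}.

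\section{Initial reductions}

Write $e(x)=e^{2\pi ix}$ and $\widehat f(x)=\int f(y)e(-xy)\,dy$. Let $\gamma_n$ be $1$ or $i$ according as $n\equiv1$ or $3\pmod4$. The function $a(m,n)$ has period $n$ in $m$. It is essentially its own Fourier transform, even when $n$ is not squarefree. This is the identity behind the functional equations of $Z$, and we include a proof.

\begin{lemma}\label{l1}
For odd $n\ge1$ and any integer $k$,
\[
\sum_{m\bmod n}a(m,n)e(km/n)=\gamma_n\sqrt n\,a(k,n).
\]
\end{lemma}

\begin{proof}
Define $G_k$ by $\sum_{m\bmod n}\js mn e(km/n)=\gamma_nG_k(n)$. By \cite[Lemma 2.3]{S}, quoted as \cite[Lemma 1]{CFS}, $G_k$ is multiplicative and has the following values. Write $k=p^ck'$ with $p\nmid k'$, taking $c=\infty$ if $k=0$. Then $G_k(p^h)$ equals $\varphi(p^h)$ for even $h\le c$, equals $-p^c$ for even $h=c+1$, equals $\js{k'}pp^{c+1/2}$ for odd $h=c+1$, and vanishes otherwise.

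We must show that $\sum_{d^2\mid n}d\,G_k(n/d^2)=\sqrt n\,a(k,n)$. Both sides are multiplicative in $n$, so let $n=p^b$. Since $\sum_{j\le J}p^{-j}\varphi(p^{2j})=p^J$, both sides equal $p^b$ if $b\le c$ and $b$ is even. Both equal $p^{(b+c)/2}\js{k'}p^b$ if $b>c$ and $c$ is even. Both vanish in the remaining cases.
\end{proof}

\begin{lemma}\label{l2}
Let $n\ge1$ be odd. Let $\chi$ be a function on $\mathbb Z$ with period $8$, mean value $\langle\chi\rangle$, and $|\chi|\le1$. For $f\in C_c^\infty(\mathbb R)$,
\begin{equation}\label{poi}
\sum_m\chi(m)a(m,n)f(m)=\frac1{\sqrt n}\sum_kc(k,n)a(k,n)\widehat f\Big(\frac k{8n}\Big),
\end{equation}
where $c(k,n)=\frac18\gamma_n\js2n\sum_{j\bmod8}\chi(jn)e(jk/8)$. The term $k=0$ equals $\langle\chi\rangle1_{n=\square}\widehat f(0)$. Moreover, for every bounded interval $I$,
\begin{equation}\label{pv}
\sum_{m\in I}\chi(m)a(m,n)=\langle\chi\rangle1_{n=\square}|I|+O(n^{1/2+\eps}).
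\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l1} and the Chinese remainder theorem,
\[
\sum_{m\bmod8n}\chi(m)a(m,n)e(km/8n)=8\sqrt n\,c(k,n)a(k,n).
\]
Also $a(0,n)=\sqrt n\,1_{n=\square}$. Poisson summation now gives \eqref{poi}. Finite Fourier inversion gives \eqref{pv}, with an error
\[
\ll1+\sqrt n\sum_{0<|k|\le4n}\frac{|a(k,n)|}{|k|}\ll\sqrt n\,\log(8n)\sum_{d^2\mid n}\frac1d .\qedhere
\]
\end{proof}

For odd positive $n$ and $\kappa$, quadratic reciprocity gives
\begin{equation}\label{rec}
a(\pm2^j\kappa,n)=\js{\pm2^j}n(-1)^{(\kappa-1)(n-1)/4}a(n,\kappa).
\end{equation}
The factor on the right has period $8$ in $n$. Hence Lemma \ref{l2} also applies to sums over the second argument of $a$.

We can already prove \eqref{var}, for any $M\ll1$. The function $r$ jumps only where $\xi t$ or $\eta t$ is an odd integer, so it has $O(1)$ jumps in a unit interval. By \eqref{pv} and \eqref{rec} each jump is $O(t^{1/2+\eps})$, because the main term of \eqref{pv} cancels the jump of $q$. Between the jumps, $r'(t)\ll\sqrt t$.

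To prove \eqref{ms} we smooth the sum at every scale and telescope, as in the paraproduct decomposition of harmonic analysis. Fix a smooth $\psi\ge0$ supported in $[1,2]$ with $\int\psi=1$, and put $\Phi(x)=x\psi(x)$. For $u>0$ let
\[
f_u(x)=\int_{(x-\xi)/u}^{x/u}\psi(v)\,dv,\qquad g_u(y)=\int_{(y-\eta)/u}^{y/u}\psi(v)\,dv .
\]
Thus $f_u$ is an average of indicator functions of intervals of length $\xi$, and it is supported in $[u,2u+\xi]$. The same holds for $g_u$ with $\eta$ in place of $\xi$. A dot will denote $-u\,\partial/\partial u$, so that
\[
\dot g_u(y)=\Phi(y/u)-\Phi((y-\eta)/u).
\]

Consider $\sum_{m,n\odd}a(m,n)f_u(m/t)g_u(n/t)$. As $u\to0$ it tends to $T(\xi t,\eta t)$. For $u\ge1$ the functions $f_u$ and $g_u$ have size and total variation $O(1/u)$. By \eqref{pv} the sum is then $O_t(u^{-1/2+\eps})$, which tends to $0$ as $u\to\infty$. Therefore
\[
T(\xi t,\eta t)=\int_0^\infty\big(A_u(t)+A_u^*(t)\big)\frac{du}u,
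\]
where
\[
A_u(t)=\sum_{m,n\odd}a(m,n)f_u(m/t)\dot g_u(n/t),
\]
and $A_u^*$ has the dot on $f_u$ instead. By \eqref{rec}, $A_u^*$ has the same shape as $A_u$ with the variables exchanged, apart from a sign depending on $m$ and $n$ modulo $4$. That sign is $1$ when either variable is a square. Below we use only that $\xi,\eta\le1$, that $|c(k,n)|\le1$, and that $c(k,n)$ has period $8$ in $n$. So it suffices to discuss $A_u$.

Applying \eqref{poi} to the sum over $m$ gives
\[
A_u(t)=\frac{\xi t}2\sum_{n=\text{odd }\square}\dot g_u(n/t)+\sqrt t\sum_{k\ne0}\sum_{n\odd}c(k,n)a(k,n)w_k(n/t),
\]
where
\begin{equation}\label{wk}
w_k(y)=\frac{\dot g_u(y)}{\sqrt y}\widehat{f_u}\Big(\frac k{8y}\Big)
=\frac{4\sqrt y}{\pi ik}\,\dot g_u(y)\,\widehat\psi\Big(\frac{uk}{8y}\Big)\Big(1-e\Big(-\frac{\xi k}{8y}\Big)\Big).
\end{equation}
Let $\kappa$ be the odd part of $|k|$. By \eqref{rec} we may apply \eqref{poi} again, now to the sum over $n$ and with modulus $\kappa$. We obtain
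\begin{equation}\label{dec}
A_u(t)=\frac{\xi t}2\sum_{n=\text{odd }\square}\dot g_u(n/t)+M_ut^{3/2}+B_u(t),
\end{equation}
where, for certain $|c_k(\ell)|\le1$ independent of $t$ and $u$,
\[
M_u=\sum_{\substack{k\ne0\\ \kappa=\square}}c_k(0)\widehat{w_k}(0),\qquad
B_u(t)=t^{3/2}\sum_{k\ne0}\sum_{\ell\ne0}c_k(\ell)\frac{a(\ell,\kappa)}{\sqrt\kappa}\,\widehat{w_k}\Big(\frac{\ell t}{8\kappa}\Big).
\]

The first term of \eqref{dec} integrates against $du/u$ to exactly $\frac{\xi t}2q(\eta t)$. For $u\le1$ the second expression in \eqref{wk} gives $\widehat{w_k}(0)\ll u/|k|$. For $u\ge1$ the first expression gives $\widehat{w_k}(0)\ll u^{-1/2}k^{-2}$, since $\dot g_u\ll1/u$. The sum of $1/|k|$ over those $k$ with $\kappa=\square$ converges, so
\[
M_u\ll\min(u,u^{-1/2}).
\]
Define $M_u^*$ and $B_u^*$ from $A_u^*$ in the same way, and put $M=\int_0^\infty(M_u+M_u^*)\,du/u$. Then $M\ll1$, and
\begin{equation}\label{rB}
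r(t)=\int_0^\infty\big(B_u(t)+B_u^*(t)\big)\frac{du}u .
\end{equation}

\section{The remainder term $r$}

Let $P\le t\le2P$ with $P\ge1$. The function $w_k$ is the difference of two pieces, one for each term of $\dot g_u$. We treat the pieces separately and keep the name $w_k$ for either. It is supported in $[y_0,y_0+u]$, where $y_0=u$ or $y_0=u+\eta$. Put
\[
V=\frac{y_0}u\ge1,\qquad Q=\frac1u\Big(1+\frac1{y_0}\Big).
\]
On this support $u|k|/y\asymp|k|/V$. Each differentiation of \eqref{wk} costs a factor $\ll1/u+|k|/y_0^2\le Q(1+|k|/V)$, and $\widehat\psi$ and its derivatives decay rapidly. So for every $A>0$,
\begin{equation}\label{what}
w_k(y)\ll\frac{\sqrt{y_0}}{|k|},\qquad
\widehat{w_k}(x)\ll_A\frac{u\sqrt{y_0}}{|k|}\Big(1+\frac{|k|}V\Big)^{-A}\Big(1+\frac{|x|}Q\Big)^{-A}.
\end{equation}
The essential range of $u$ is covered by the next lemma.

\begin{lemma}\label{l3}
For $1/P\le u\le1$ we have $\int_P^{2P}|B_u(t)|^2\,dt\ll P^{2+\eps}$.
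\end{lemma}

We first show how this gives \eqref{ms}. By Minkowski's inequality, the range $1/P\le u\le1$ in \eqref{rB} is acceptable.

If $u\ge1$, then $V\le2$, $y_0\le2u$ and $Q\le2/u$. So \eqref{what} and the bound $|a(\ell,\kappa)|\le\kappa$ give $B_u(t)\ll(tu)^{-3/2}$, which is negligible.

If $u\le1/P$, we use \eqref{dec} and estimate the sum over $m$ in $A_u$ by \eqref{pv}. This gives
\[
B_u(t)\ll uP^{3/2}+P^{1/2+\eps}\sum_n|\dot g_u(n/t)|.
\]
Only those $n$ in $(0,4]$ or $(\eta t,\eta t+4]$ occur, and $\int_0^\infty\Phi(x/u)\,du/u=1$ for $x>0$. So this range contributes $O(P^{1/2+\eps})$ to \eqref{rB}. The Proposition follows.

\begin{proof}[Proof of Lemma \ref{l3}]
Here $V\le2P$ and $Q\le2P^2$. By \eqref{what}, the terms with $|k|>VP^\eps$ contribute $O(1)$ to $B_u(t)$. Divide the remaining $k$ into $O(\log^22P)$ groups of the form $k=\pm2^j\kappa$, with the sign and $j$ fixed and $K\le\kappa<2K$. Within a group we may assume, again with an error $O(1)$, that
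\[
0<|\ell|\le L:=KQP^{\eps-1}.
\]

Fix $\ell$, and put
\[
F_\ell(t)=\sum_\kappa c_k(\ell)\frac{a(\ell,\kappa)}{\sqrt\kappa}\,\widehat{w_k}\Big(\frac{\ell t}{8\kappa}\Big).
\]
As a function of $t\in\mathbb R$, the last factor is the Fourier transform of $\frac{8\kappa}{|\ell|}w_k(8\kappa x/\ell)$. The point of the decomposition is that these functions of $x$ have almost disjoint supports. Indeed, if two of them are nonzero at the same $x$, then the ratio of the two values of $\kappa$ is at most $1+1/V$. So at most $1+2K/V\ll P^\eps$ of them are nonzero at any point. Plancherel's theorem and \eqref{what} give
\[
\int_{\mathbb R}|F_\ell(t)|^2\,dt\ll P^\eps\sum_\kappa\frac{|a(\ell,\kappa)|^2}{|\ell|}\int|w_k(y)|^2\,dy
\ll P^\eps\frac{uy_0}{|\ell|K^2}\sum_{\kappa<2K}|a(\ell,\kappa)|^2 .
\]
By Cauchy's inequality the last sum is $\ll|\ell|^\eps\sum_{d^2\mid\ell}d^2(K/d^2)\ll KP^\eps$. Hence
\[
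\Big\|\sum_{0<|\ell|\le L}F_\ell\Big\|_2\ll P^\eps\Big(\frac{uy_0L}K\Big)^{1/2}\ll P^\eps\Big(\frac{uy_0Q}P\Big)^{1/2}\ll P^{-1/2+\eps},
\]
because $uy_0Q=1+y_0\le3$. Multiplying by $t^{3/2}$ and summing over the groups proves the lemma.
\end{proof}

\section{The main term and the sum over $d$}

We have
\[
\sum_{d\odd}\frac{\mu(d)}{d^2}=\frac8{\pi^2},\qquad
\sum_{d\odd}\frac{\mu(d)}d\,q(x/d^2)=\frac4{\pi^2}\sqrt x+E(\sqrt x).
\]
Inserting the definition of $r$ in \eqref{mob} therefore gives
\begin{equation}\label{Sr}
S(\xi t,\eta t)=\frac2{\pi^2}\big(\xi\sqrt\eta+\eta\sqrt\xi+4M\big)t^{3/2}
+\frac{\xi t}2E(\sqrt{\eta t})+\frac{\eta t}2E(\sqrt{\xi t})+\Sigma(t),
\end{equation}
where
\[
\Sigma(t)=\sum_{d\odd}\mu(d)\,d\;r(t/d^2).
\]

From now on $P$ runs over all integral powers of $2$. Choose a smooth $\omega$ supported in $[\frac12,2]$ with $\sum_P\omega(t/P)=1$ for $t>0$. Put $r_P(t)=r(t)\omega(t/P)$, and let $\Sigma_P$ be the sum $\Sigma$ formed with $r_P$ in place of $r$. Only $P\le2t$ matters, and in $\Sigma_P(t)$ we have
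\[
D/\sqrt2\le d\le\sqrt2D,\qquad\text{where } D=\sqrt{t/P}.
\]
By \eqref{var} and the formula for $r$ on $(0,1)$,
\begin{equation}\label{varP}
\Var(r_P)\ll P^{3/2}(1+P)^\eps .
\end{equation}
Let $\mathcal M(x)$ be the maximum of $|\sum_{d\le y,\,d\odd}\mu(d)|$ over $y\le x$.

\begin{lemma}\label{l4}
For $P\le2t$ we have
\begin{equation}\label{b1}
\Sigma_P(t)\ll D\,\mathcal M(2D)\,P^{3/2}(1+P)^\eps .
\end{equation}
If also $P\ge1$, then
\begin{equation}\label{b2}
\Sigma_P(t)\ll P^\eps\big(tP^{-1/2}+t^{5/6}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{varP} by partial summation. For the second, note that the $O(D)$ points $t_d=t/d^2$ have spacing $\gg\lambda:=P/D$. Put $H=\max(1,\lambda^{1/3})$. By \eqref{var},
\[
|r(t_d)|\le\frac1H\int_{t_d}^{t_d+H}|r(x)|\,dx+O(HP^{1/2+\eps}).
\]
These intervals cover each point $O(1+H/\lambda)$ times. Cauchy's inequality and \eqref{ms} give
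\[
\sum_d|r(t_d)|\ll P^{1+\eps}\Big(\frac DH+\frac D\lambda\Big)^{1/2}+DHP^{1/2+\eps}\ll DP^{1/2+\eps}(1+\lambda^{1/3}).
\]
Multiplying by $D$ gives \eqref{b2}.
\end{proof}

Walfisz \cite{W} proved that $\sum_{d\le x}\mu(d)\ll x\delta(x)$ for large $x$, where
\[
\delta(x)=\exp\big(-c_0(\log x)^{3/5}(\log\log x)^{-1/5}\big)
\]
and $c_0>0$. The sum of $\mu(d)$ over odd $d\le x$ equals $\sum_{j\ge0}\sum_{d\le x/2^j}\mu(d)$. So $\mathcal M(x)\ll x\delta(x)$ as well, after decreasing $c_0$.

Let $t$ be large and put $K=\delta(t^{1/3})^{-1/2}$. For $P\le K$ we have $D\ge t^{1/3}$ and use \eqref{b1}. For $P>K$ we use \eqref{b2}. This yields
\[
\Sigma(t)\ll tK\delta(t^{1/3})+tK^{-1/3}+t^{5/6+\eps}\ll tK^{-1/3}.
\]

It remains to identify the main term. Keep $\xi$ and $\eta$ fixed and let $t\to\infty$. Since $E(x)=o(x)$, comparing \eqref{Sr} with \eqref{cfs} shows that
\[
\xi\sqrt\eta+\eta\sqrt\xi+4M=C(\eta/\xi)\,\xi^{3/2}.
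\]
Hence $R(\xi t,\eta t)=\Sigma(t)$ for all $t>0$. Taking $t=N$ proves Theorem \ref{t1}.

\section{The zeros of $\zeta(s)$}

We now prove Theorem \ref{t2}. Clearly (iii) implies (ii).

\subsection*{The mean square bound}
Assume (i), which forces $\theta\ge\frac12$. Fix $\sigma\in(\theta,1)$, and allow constants to depend on $\sigma$. By Littlewood's argument \cite[\S\S14.2, 14.25]{T}, we have $1/\zeta_2(s)\ll(1+|s|)^\eps$ for $\re s\ge\sigma$, and $\mathcal M(x)\ll x^\sigma$. So \eqref{b1} gives
\begin{equation}\label{small}
\sum_{P<1}|\Sigma_P(t)|\ll t^{(1+\sigma)/2}.
\end{equation}

For $P\ge1$ put $\widetilde r_P(z)=\int_0^\infty r_P(t)t^{-z-1}\,dt$. On the line $z=\frac{1+\sigma}2+iv$ we claim that, for $W\ge P$,
\begin{equation}\label{mel}
\int_{\mathbb R}|\widetilde r_P(z)|^2\,dv\ll P^{-\sigma+\eps},\qquad
\int_{W\le|v|\le2W}|\widetilde r_P(z)|^2\,dv\ll\frac{P^{1-\sigma+\eps}}W .
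\end{equation}
The first bound is \eqref{ms} and Plancherel's theorem for $F(x)=r_P(e^x)e^{-(1+\sigma)x/2}$. For the second, consider $F(x+1/W)-F(x)$. It is $O(P^{-\sigma/2+\eps})$ by \eqref{var}, and its $L^1$ norm is $O(P^{1-\sigma/2+\eps}/W)$ by \eqref{varP}. Now apply Plancherel's theorem to this difference, noting that $|e^{iv/W}-1|\gg1$ for $W\le|v|\le2W$.

For $H\ge1$ let $\Sigma_{P,H}$ be the sum $\Sigma$ formed with the smooth function $\int r_P(te^{x/H})\psi(x)\,dx$ in place of $r(t)$. Put $\Psi(z)=\int e^{zx}\psi(x)\,dx$, which decays rapidly in vertical strips. Mellin inversion and a shift of contour give
\begin{equation}\label{inv}
\Sigma_{P,H}(t)=\frac1{2\pi i}\int_{((1+\sigma)/2)}\widetilde r_P(z)\,\Psi(z/H)\,\frac{t^z}{\zeta_2(2z-1)}\,dz .
\end{equation}
By Plancherel's theorem and \eqref{mel},
\[
\int_0^\infty|\Sigma_{P,H}(t)|^2\,t^{-2-\sigma}\,dt\ll P^{-\sigma+\eps}
\]
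uniformly in $H$. Letting $H\to\infty$, Fatou's lemma gives the same bound for $\Sigma_P$. Summing over $P$ by Minkowski's inequality and using \eqref{small}, we find that $\int_N^{2N}|\Sigma(t)|^2\,dt\ll N^{2+\sigma}$. Since $\sigma>\theta$ is arbitrary, (ii) follows.

\subsection*{The pointwise bound}
We continue to assume (i). Let $t$ be large, let $1\le P\le t^{1/3}$, and take $H=D$. The intervals $[t/d^2,te^{2/D}/d^2]$ with $d\asymp D$ have bounded overlap, so
\[
\Sigma_P(t)-\Sigma_{P,D}(t)\ll D\Var(r_P)\ll t^{1/2}P^{1+\eps}\ll t^{5/6+\eps}.
\]

We insert a mollifier, as in Carlson's zero density theorem \cite[\S9.16]{T}. Let
\[
y=P^{2\sigma-1},\qquad U(s)=\sum_{d\le y,\ d\odd}\mu(d)d^{-s}.
\]
Since $y\le D^{2\sigma-1}<D/2$, the terms $d\le y$ in $\Sigma_{P,D}(t)$ vanish. So in \eqref{inv} we may replace $1/\zeta_2$ by $1/\zeta_2-U=(1-\zeta_2U)/\zeta_2$.

Let $W\ge P$ and $s=\sigma+2iv$ with $|v|\le2W$. By \cite[Theorem 4.11]{T},
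\[
\zeta_2(s)=\sum_{n\le4W,\ n\odd}n^{-s}+O\Big(\frac{W^{1-\sigma}}{1+|v|}\Big).
\]
Hence, with certain coefficients $b_n\ll n^\eps$,
\[
1-\zeta_2(s)U(s)=\sum_{y<n\le4Wy}b_nn^{-s}+O\Big(\frac{(Wy)^{1-\sigma}}{1+|v|}\Big).
\]
The mean value theorem for Dirichlet polynomials now gives
\[
\int_{-2W}^{2W}|1-\zeta_2(s)U(s)|^2\,dv\ll W^\eps\big(Wy^{1-2\sigma}+(Wy)^{2-2\sigma}\big)\ll W^\eps\,\frac WP\,P^{4\sigma(1-\sigma)}.
\]

Split the integral \eqref{inv} into the range $|v|\le P$ and dyadic ranges beyond it. In each range apply Cauchy's inequality, with the last bound and \eqref{mel}. The factor $\Psi(z/D)$ makes the sum over the ranges converge, and we obtain
\[
\Sigma_P(t)\ll t^{(1+\sigma)/2+\eps}P^{\sigma(3-4\sigma)/2}+t^{5/6+\eps}.
\]
We use this for $1\le P\le t^{1/(1+4\sigma)}$, and \eqref{b2} for larger $P$. Together with \eqref{small} this gives
\[
\Sigma(t)\ll t^{(1+\sigma)/2+\eps}+t^{(1+8\sigma)/(2+8\sigma)+\eps}.
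\]
The first term dominates exactly when $\sigma\ge\frac34$. Letting $\sigma$ decrease to $\theta$ proves both pointwise bounds of Theorem \ref{t2}.

\subsection*{The converse}
Assume (ii), and suppose that $\zeta(\rho)=0$ with $\theta<\re\rho<1$. Put $z_0=(1+\rho)/2$. For $\alpha>0$ let
\[
r_\alpha(y)=T(\alpha y,y)-\frac{\alpha y}2q(y)-\frac y2q(\alpha y)-M_\alpha y^{3/2}
\]
be the function $r$ for the ray through $(\alpha,1)$, parametrized by the second coordinate.

By \eqref{ms}, the transform $\widetilde r_\alpha(z)=\int_0^\infty r_\alpha(y)y^{-z-1}\,dy$ is holomorphic for $\frac12<\re z<\frac32$. It is the continuation of the transform of $r_\alpha(y)+M_\alpha y^{3/2}$, a function that vanishes near $0$. For $1<\re z<\frac32$, the transform of $R(\alpha y,y)$ is $\widetilde r_\alpha(z)/\zeta_2(2z-1)$. By (ii) this transform is holomorphic for $\frac{1+\theta}2<\re z<\frac32$. Therefore
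\[
\widetilde r_\alpha(z_0)=0\qquad\text{for every }\alpha>0 .
\]

For $h\in C_c^\infty(0,\infty)$ put $h^\vee(s)=\int h(\alpha)\alpha^{s-1}\,d\alpha$ and
\[
I_b(z)=\frac1{2\pi i}\int_{(b)}Z(s,z-s)\frac{h^\vee(s)}{s(z-s)}\,ds .
\]
For $\re z>4$, $I_2(z)$ is the transform of $\int T(\alpha y,y)h(\alpha)\,d\alpha/\alpha$. Move the line to $b=\frac14$, crossing $s=1$. Then continue in $z$ to $\frac54<\re z<\frac32$, and move the line to $b=\frac12$, crossing $s=z-1$. This shows that the continuation of $I_2(z)$ is
\[
I_{1/2}(z)+\frac{\zeta_2(2z-2)}{2(z-1)}\big(h^\vee(1)+h^\vee(z-1)\big).
\]
The last expression in this sum is exactly the transform of $\frac{\alpha y}2q(y)+\frac y2q(\alpha y)$, averaged against $h$. Hence
\[
\int\widetilde r_\alpha(z)h(\alpha)\frac{d\alpha}\alpha=I_{1/2}(z)\qquad\Big(\frac12<\re z<\frac32\Big),
\]
both sides being holomorphic in this strip.

It follows that $I_{1/2}(z_0)=0$ for every $h$. By uniqueness of the Fourier transform, $Z(s,z_0-s)$ vanishes on $\re s=\frac12$, and hence identically. But it has a pole at $s=1$ with residue $\frac12\zeta_2(\rho-1)$, which is nonzero because $-1<\re(\rho-1)<0$. This contradiction completes the proof of Theorem \ref{t2}.

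\section{The size of $E(x)$}

By Theorem \ref{t1}, the Corollary follows from the two estimates
\[
E(x)\ll(\log x)^{2/3}(\log\log x)^{1/3},\qquad E(x)=\Omega_\pm\big(\sqrt{\log\log x}\big).
\]

Let $E_0(x)=\sum_{j\le x}\varphi(j)/j-6x/\pi^2$. Refining work of Walfisz, Liu \cite{L} proved that
\[
\sum_{j\le x}\varphi(j)-\frac3{\pi^2}x^2\ll x(\log x)^{2/3}(\log\log x)^{1/3}.
\]
It is classical that the left side equals $xE_0(x)+O(x)$. Comparing Euler factors at $2$ gives $E(x)=E_0(x)-\sum_{j\ge1}2^{-j}E_0(x/2^j)$, and the upper bound follows.

Montgomery \cite{M} proved the second estimate for $E_0$. We adapt his argument to odd integers. With $\beta(x)=\{x\}-\frac12$ we have
\[
E(x)=-\sum_{d\odd}\frac{\mu(d)}d\,\beta\Big(\frac x{2d}+\frac12\Big).
\]
Let $z$ be large, and let $Q$ now be the product of the primes $p\le z$ with $p\equiv3\pmod4$. Put $J=\lceil\exp(\log^2Q)\rceil$ and $D=J/Q$. We average $E$ over the points
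\[
x_n=2Qn\pm Q/2,\qquad J<n\le2J .
\]
Since $x_n/D\ll Q^2$, partial summation shows that the terms $d>D$ contribute $O(Q^2\delta(D))=o(1)$.

For squarefree odd $d\le D$, write $d=d_1d_2$ with $d_1=(d,Q)$. Let $\chi_4$ be the nontrivial character modulo $4$. Using $\sum_{j\bmod d_2}\beta(x+j/d_2)=\beta(d_2x)$, we see that the average of $\beta(x_n/2d+\frac12)$ is
\[
\frac1{d_2}\beta\Big(\pm\frac Q{4d_1}+\frac12\Big)+O\Big(\frac dJ\Big)=\pm\frac{\chi_4(Q/d_1)}{4d_2}+O\Big(\frac dJ\Big).
\]
We sum over $d\le D$ and then complete the sum, with a total error $O(D/J+Q/D)=o(1)$. Since $\mu(d_1)\chi_4(d_1)=1$, the average of $E(x_n)$ is
\[
\mp\frac{\chi_4(Q)}4\prod_{p\mid Q}\Big(1+\frac1p\Big)\prod_{p\nmid2Q}\Big(1-\frac1{p^2}\Big)+o(1).
\]
Both signs occur, and the size is $\asymp\sqrt{\log z}\asymp\sqrt{\log\log x_n}$. This proves the Corollary.

\end{document}
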